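\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\rc}{\leqslant_{\mathrm{rc}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
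\newtheorem*{theoremC}{Theorem C}

\title[Freese--Nation separations in arbitrary dimension]{Characterising Dugundji compacta of arbitrary dimension by Freese--Nation separations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54C55; Secondary 06E05, 54B35, 54D70}
\keywords{Dugundji compactum, projective Boolean algebra, Freese--Nation property, regular open set, openly generated compactum}

\begin{document}

\begin{abstract}
Kania, Kucharski and Turek characterised projective Boolean algebras, and hence zero-dimensional Dugundji compacta, by bases carrying a coherent finite-separation map. We remove the restriction on dimension: a compact Hausdorff space is Dugundji if and only if it has an intersection-closed base of cozero sets carrying a finite-separation map which is coherent in a weaker, topological, sense. The weakening is unavoidable. We construct a one-dimensional Dugundji compactum of weight $\omega_1$ on which no base carries a coherent finite-separation map, even when finite unions are admitted in the coherence condition; both the dimension and the weight are least possible. The characterisation also answers a question of B\k{a}k and Kucharski for all Dugundji compacta, and so for all openly generated compacta of weight at most $\omega_1$.
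\end{abstract}

\maketitle

\section{Introduction}

A compactum $K$ is \emph{Dugundji} if, for every compactum $Y\supseteq K$, there is a positive linear operator $u\colon C(K)\to C(Y)$ such that $u1=1$ and $(uf)|_K=f$ for all $f$. The class was introduced by Pe{\l}czy\'nski \cite{Pelczynski} and contains all compact groups and all retracts of Tychonoff cubes. Its zero-dimensional members are the Stone spaces of projective Boolean algebras. Haydon described it by inverse systems of open maps \cite{Haydon}, Shchepin by lattices of open maps \cite{Shchepin76,Shchepin81}, and Kucharski, Plewik and Valov by additive clubs of countable families of open sets \cite{KPV}.

Recently Kania, Kucharski and Turek \cite{KKT} described the zero-dimensional members by finite data. Let $X$ be a family of non-empty open sets, closed under non-empty intersections. A \emph{finite-separation map} assigns to each $U\in X$ a finite set $s(U)\subseteq X$ so that any two disjoint $U,V\in X$ have disjoint supersets in $s(U)\cap s(V)$. It is \emph{coherent} if each member of $s(U\cap V)$ is an intersection of members of $s(U)\cup s(V)$. The main theorem of \cite{KKT} says that a Boolean algebra is projective exactly when some meet-closed decomposition base carries such a map.

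Less is known in positive dimension, even without coherence. For Stone spaces, a finite-separation map on the clopen sets characterises open generation \cite[Theorem~2.2.3]{HS}. B\k{a}k and Kucharski studied these maps on general spaces \cite{BK1,BK2}. They proved that a compactum with a finite-separation map on a base of cozero sets is openly generated, and asked whether every openly generated compactum has a base carrying such a map \cite[Question~1]{BK2}. For Dugundji compacta, their methods and Shapiro's co-absoluteness theorem give a $\pi$-base only.

We characterise Dugundji compacta of every dimension. Call $P\subseteq X$ \emph{$s$-closed} if $s(U)\subseteq P$ for all $U\in P$. Call $s$ \emph{topologically coherent} if, whenever $P$ is $s$-closed and $U$ is a non-empty finite intersection of members of $P$, every member of $s(U)$ is open in the topology generated by $P$. Coherent maps have this property.

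\begin{theoremA}
The following conditions on a compactum $K$ are equivalent.
\begin{enumerate}
\item $K$ is Dugundji.
\item $K$ has a base of cozero sets, closed under non-empty intersections, which carries a topologically coherent finite-separation map.
\item There are a base $X$ and a map $s$ as in (2) such that $X\cup\{\emptyset\}$ is a projective subalgebra of the regular open algebra $\RO(K)$, and $s(a\wedge b)$ lies in the subalgebra generated by $s(a)\cup s(b)$ whenever $a\wedge b>0$.
\end{enumerate}
\end{theoremA}

The main difficulty is to produce the base. In dimension zero one selects it from the clopen algebra, which is closed under the projections of a Haydon system. In general no such algebra is given, and $\RO(K)$ itself carries no finite-separation map when $K$ is infinite \cite{BK2}. We build a suitable algebra by cutting each coordinate at a variable level. The level is a generic continuous function on the Stone space of the algebra constructed so far.

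For Boolean algebras we obtain the following form of the result.

\begin{theoremB}
The following conditions on a Boolean algebra $A$ are equivalent.
\begin{enumerate}
\item $A$ is projective.
\item Some $X\subseteq A^+$, which is closed under non-zero meets and generates $A^+$ under finite joins, carries a finite-separation map with $s(a\wedge b)\subseteq\langle s(a)\cup s(b)\rangle$.
\item The whole of $A^+$ carries a finite-separation map such that $s(a\wedge b)$ lies in the sublattice generated by $s(a)\cup s(b)$.
\item Some decomposition base, closed under non-zero meets, carries a finite-separation map with $s(a\wedge b)\subseteq s(a)\cup s(b)$.
\end{enumerate}
\end{theoremB}

The condition in \cite[Theorem~A]{KKT} lies between (4) and (2), so that theorem is recovered. Condition (3) should be compared with \cite[Theorem~C]{KKT}, by which only countable algebras carry a coherent map on all of $A^+$. The implications from (1) use a known system of finite subalgebras, which also underlies Milovich's locally finite characterisation of projectivity \cite{Milovich}.

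One would like Theorem~A to hold with the original coherence condition, or at least with the lattice version in Theorem~B(3). Both statements are false.

\begin{theoremC}
There is a one-dimensional Dugundji compactum of weight $\omega_1$ with the following property. No base closed under non-empty intersections carries a finite-separation map $s$ such that $s(U\cap V)$ always lies in the lattice of sets generated by $s(U)\cup s(V)$. In particular, no such base carries a coherent finite-separation map.
\end{theoremC}

Dugundji compacta which are metrisable or zero-dimensional do have coherent bases, so both parameters are optimal. The proof shows more: the $s$-closed families in Theorem~A cannot be replaced by any fixed finite number of iterations of $s$.

Section~\ref{sec:prelim} collects the definitions and the standard tools. Theorems~A, B and~C are proved in Sections~\ref{sec:dugundji}, \ref{sec:boolean} and~\ref{sec:example}, respectively. Section~\ref{sec:further} examines the remaining hypotheses of Theorem~A, answers Problem~6.4 of \cite{KKT}, and states what is left open.

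\section{Preliminaries}\label{sec:prelim}

Compacta are non-empty compact Hausdorff spaces, and Boolean algebras satisfy $0\neq1$. We write $A^+=A\setminus\{0\}$, and $\langle S\rangle$ for the subalgebra generated by $S$. A \emph{decomposition base} of $A$ is a subset of $A^+$ whose finite disjoint joins exhaust $A^+$. The notation $B\rc A$ means that $B$ is a subalgebra of $A$ and that above each $a\in A$ there is a least element of $B$, called the \emph{cover} of $a$.

Let $P$ be a family of subsets of $K$. We denote by $P^\wedge$ the family of non-empty intersections of finite non-empty subfamilies of $P$, by $\Lat(P)$ the family of finite unions of members of $P^\wedge$, and by $\tau(P)$ the topology generated by $P$.

\begin{definition}\label{def:coherence}
Let $X$ be a family of non-empty open subsets of $K$ with $X^\wedge=X$. A map $s\colon X\to[X]^{<\omega}$ is a \emph{finite-separation map} if for all disjoint $U,V\in X$ there are disjoint $c,d\in s(U)\cap s(V)$ with $U\subseteq c$ and $V\subseteq d$. Such a map is
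\begin{enumerate}
\item \emph{coherent} if $s(U\cap V)\subseteq(s(U)\cup s(V))^\wedge$ whenever $U\cap V\neq\emptyset$;
\item \emph{lattice-coherent} if $s(U\cap V)\subseteq\Lat(s(U)\cup s(V))$ whenever $U\cap V\neq\emptyset$;
\item \emph{topologically coherent} if $s(U)\subseteq\tau(P)$ for every $s$-closed $P\subseteq X$ and every $U\in P^\wedge$.
\end{enumerate}
These terms apply to Boolean algebras through Stone duality.
\end{definition}

Plainly (1) implies (2). If (2) holds, induction gives
\[
 s(U_1\cap\dots\cap U_n)\subseteq\Lat\bigl(s(U_1)\cup\dots\cup s(U_n)\bigr),
\]
so (2) implies (3).

We use two classical theorems. A map $p\colon L\to M$ has a \emph{metrisable kernel} if $L$ embeds in $M\times[0,1]^\omega$ so that $p$ becomes the first projection.

\begin{theorem}[Haydon \cite{Haydon}; see also \cite{Shchepin76}]\label{thm:haydon}
A compactum is Dugundji if and only if it is the limit of a continuous well-ordered inverse system of compacta $(K_\alpha)$ in which $K_0$ is metrisable and each map $K_{\alpha+1}\to K_\alpha$ is an open surjection with a metrisable kernel. Dugundji compacta satisfy the countable chain condition, and their retracts are Dugundji. A Stone space is Dugundji if and only if its clopen algebra is projective.
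\end{theorem}

\begin{theorem}[Haydon, Koppelberg; see {\cite{Koppelberg}, \cite[Theorem~1.3.2]{HS}}]\label{thm:koppelberg}
A Boolean algebra is projective if and only if it is the union of a continuous chain $(A_\alpha)$ such that $A_0=\{0,1\}$, $A_\alpha\rc A_{\alpha+1}$, and $A_{\alpha+1}$ is countably generated over $A_\alpha$. One may equivalently require $A_{\alpha+1}$ to be generated over $A_\alpha$ by a single element.
\end{theorem}

Let $p\colon K\to M$ be an open continuous surjection of compacta. Sets of the form $p^{-1}(S)$ are called \emph{saturated}. The operation $p^{-1}$ commutes with closure and interior. Hence closures and interiors of saturated sets are saturated, and $p^{-1}$ identifies $\RO(M)$ with the subalgebra of saturated members of $\RO(K)$.

For $K\subseteq[0,1]^T$ and $D\subseteq T$, let $\pi_D\colon K\to K_D$ be the projection onto the image of $K$ in $[0,1]^D$. Preimages of open subsets of $K_D$ are called \emph{$D$-open}. The next lemma is essentially due to Haydon; we give the proof because we need this exact form.

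\begin{lemma}\label{lem:admissible}
Let $K\subseteq[0,1]^T$ be Dugundji. There are countable sets $\sigma(t)\subseteq T$, for $t\in T$, such that $\pi_D$ is open whenever $D$ is \emph{admissible}, that is, $\sigma(t)\subseteq D$ for all $t\in D$. Every regular open subset of $K$ is $D$-open for some countable admissible $D$, and is therefore a cozero set.
\end{lemma}

\begin{proof}
Let $u\colon C(K)\to C([0,1]^T)$ be an operator as in the definition, and write $(uf)(y)=\int f\,d\mu_y$, where $\mu_y$ is a Radon probability measure on $K$. The function
\[
 h_t(y)=\int_K(x_t-y_t)^2\,d\mu_y(x)
\]
is continuous on $[0,1]^T$, as one sees by expanding the square, and it vanishes on $K$. Let $\sigma(t)$ be a countable set of coordinates on which it depends. If $D$ is admissible and $y|_D\in K_D$, then $h_t(y)=0$ for every $t\in D$. Thus the support of $\mu_y$ lies in $\pi_D^{-1}(y|_D)$.

Let $O\subseteq K$ be open and $x\in O$. Choose $f\in C(K)$ vanishing outside $O$ with $f(x)=1$. The set of $z\in K_D$ such that $(uf)(z\cup x|_{T\setminus D})>0$ is an open neighbourhood of $\pi_D(x)$, and it lies in $\pi_D(O)$ by the preceding paragraph. So $\pi_D$ is open.

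By the countable chain condition, a regular open set $U$ has a dense subset $V$ which is a countable union of basic open sets. Then $V$ is $D$-open for some countable admissible $D$, and so is $U=\inter\cl V$.
\end{proof}

A \emph{Boolean base} of a compactum $M$ is a subalgebra $B$ of $\RO(M)$ which is a base for the topology. Its meets are intersections, and $\cl(-b)=M\setminus b$. For each ultrafilter $z\in\Ult(B)$, the set $\bigcap_{b\in z}\cl b$ consists of one point $\theta(z)$. The \emph{canonical map} $\theta\colon\Ult(B)\to M$ is a continuous irreducible surjection, and
\begin{equation}\label{eq:canonical}
 \theta(\{z:b\in z\})=\cl b\qquad(b\in B).
\end{equation}
In particular, $\theta(z)\in b$ implies $b\in z$.

Finally, we recall the finite supports available in a projective algebra. The technique is standard; compare \cite{Koppelberg,HS,Geschke,Milovich}. Let $A$ be projective. By Theorem~\ref{thm:koppelberg}, it has generators $(e_i)_{i<\lambda}$ such that, with
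\[
 A(F)=\langle e_j:j\in F\rangle\qquad(F\subseteq\lambda),
\]
we have $A(i)\rc A(i+1)$ for every $i<\lambda$. Deleting redundant generators, we assume that $e_i\notin A(i)$. Choose a finite set $d(i)\subseteq i$ such that the covers of $e_i$ and $-e_i$ in $A(i)$ belong to $A(d(i))$. Call $F\subseteq\lambda$ \emph{closed} if $d(i)\subseteq F$ for all $i\in F$. Unions and intersections of closed sets are closed. By induction on $i$, the least closed set $F_i$ containing $i$ is a finite subset of $i+1$.

\begin{lemma}\label{lem:supports}
With this notation, the following hold.
\begin{enumerate}
\item If $F,G$ are finite closed sets, $a\in A(F)$, $b\in A(G)$ and $a\wedge b=0$, then $a\le c\le-b$ for some $c\in A(F\cap G)$.
\item For every $a\in A$ there is a least finite closed set $F(a)$ with $a\in A(F(a))$. Moreover, $F(a\wedge b)\subseteq F(a)\cup F(b)$ and $i\in F(e_i)$.
\end{enumerate}
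\end{lemma}

\begin{proof}
We prove (1) by induction on $|F\cup G|$, the empty case being trivial. Let $i=\max(F\cup G)$; the sets $F\setminus\{i\}$ and $G\setminus\{i\}$ are closed. Put $e^0=e_i$ and $e^1=-e_i$, and let $q^k$ be the cover of $e^k$ in $A(i)$. A non-zero element of $A(i)$ below $q^k$ meets $e^k$. By symmetry we may suppose that $i\in F$. Write
\[
 a=(a_0\wedge e^0)\vee(a_1\wedge e^1),\qquad a_k\in A(F\setminus\{i\}),\quad a_k\le q^k.
\]
If $i\notin G$, then $a_k\wedge b\wedge e^k=0$ gives $a_k\wedge b=0$, and the induction hypothesis applies to $a_0\vee a_1$ and $b$. If $i\in G$, write $b$ in the same way. Then $a_k\wedge b_k=0$, so there is $c_k\in A((F\cap G)\setminus\{i\})$ with $a_k\le c_k\le-b_k$. Take $c=(c_0\wedge e^0)\vee(c_1\wedge e^1)$.

With $b=-a$, part (1) gives $A(F)\cap A(G)=A(F\cap G)$. This yields the existence of $F(a)$ and the inclusion for meets. Since $F(e_i)\subseteq F_i\subseteq i+1$ and $e_i\notin A(i)$, we have $i\in F(e_i)$.
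\end{proof}

\section{Dugundji compacta}\label{sec:dugundji}

We first prove that the condition in Theorem~A is sufficient. The argument for openness follows B\k{a}k and Kucharski \cite{BK2}; topological coherence makes it available for arbitrary unions of closed families.

\begin{proposition}\label{prop:sufficient}
Let $X$ be a base of cozero sets of a compactum $K$, closed under non-empty intersections. If $X$ carries a topologically coherent finite-separation map $s$, then $K$ is Dugundji.
\end{proposition}

\begin{proof}
For $U\in X$ choose a continuous $f_U\colon K\to[0,1]$ with $U=\{f_U>0\}$. Preimages of open intervals under $f_U$ are $\sigma$-compact. Hence there is a countable $r(U)\subseteq X$ such that $f_U$ is $\tau(r(U))$-continuous. Call $P\subseteq X$ \emph{full} if $s(U)\cup r(U)\subseteq P$ for all $U\in P$. For a full family $P$, let $p_P=(f_U)_{U\in P}$ map $K$ onto $K_P\subseteq[0,1]^P$. The preimages of open subsets of $K_P$ are exactly the members of $\tau(P)$.

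We claim that $p=p_P$ is open. For $U\in X$ put
\[
 U^*=\bigcap\{c\in s(U)\cap\tau(P):U\subseteq c\},
\]
where the empty intersection is $K$. Then $U\subseteq U^*\in\tau(P)$. Suppose that the set $U^*\setminus p^{-1}p(\cl U)$, which belongs to $\tau(P)$, is non-empty. It is not all of $K$, so it contains some $V\in P^\wedge$. Finite separation gives $c\in s(U)\cap s(V)$ with $U\subseteq c$ and $c\cap V=\emptyset$. By topological coherence $c\in\tau(P)$. Thus $V\subseteq U^*\subseteq c$, which is impossible. We conclude that
\[
 p(U)\subseteq p(U^*)\subseteq p(\cl U),
\]
and the middle set is open. Every open $W\subseteq K$ is the union of the sets $U\in X$ with $\cl U\subseteq W$, so $p(W)$ is open.

Enumerate $X=\{U_\xi:\xi<\kappa\}$, and let $P_\alpha$ be the least full family containing $\{U_\xi:\xi<\alpha\}$. Unions of full families are full, and each $U_\xi$ lies in a countable full family. Hence $P_0=\emptyset$, the chain $(P_\alpha)_{\alpha\le\kappa}$ is continuous, and each $P_{\alpha+1}\setminus P_\alpha$ is countable. The spaces $K_{P_\alpha}$ therefore form a continuous inverse system whose successor maps have metrisable kernels. These maps are open by the claim. Since $X$ is a base, $p_X$ is a homeomorphism, and Theorem~\ref{thm:haydon} applies.
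\end{proof}

The converse rests on the following lemma, which provides a substitute for clopen sets.

\begin{lemma}[Generic cuts]\label{lem:cuts}
Let $p\colon L\to M$ be an open continuous surjection of compacta, and let $B$ be a Boolean base of $M$, regarded as a subalgebra of $\RO(L)$. For $n<\omega$, let $C_n\subseteq W_n\subseteq L$, with $C_n$ closed and $W_n$ open. Then there are $v_n\in\RO(L)$ such that
\[
 C_n\subseteq v_n\subseteq W_n\quad(n<\omega)
 \qquad\text{and}\qquad
 B\rc\langle B\cup\{v_n:n<\omega\}\rangle .
\]
\end{lemma}

\begin{proof}
Put $Z=\Ult(B)$ and $E=\Ult(\RO(L))$. Let $\theta\colon Z\to M$ and $\gamma\colon E\to L$ be the canonical maps, and let $\rho\colon E\to Z$ be restriction of ultrafilters. Then $\theta\rho=p\gamma$. Choose continuous functions $f_n\colon L\to[-1,1]$ equal to $1$ on $C_n$ and to $-1$ outside $W_n$.

We begin by choosing the levels at which the $f_n$ are cut. Let $\mathcal G$ be the countable power of the open unit ball of the real Banach space $C(Z)$. It is completely metrisable. For $g=(g_i)_{i<\omega}\in\mathcal G$, $n\ge1$ and $\varepsilon\in\{-1,1\}^n$, define
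\[
 \varphi_\varepsilon^g(z)=\max_{x\in p^{-1}(\theta(z))}\ \min_{i<n}\ \varepsilon_i\bigl(f_i(x)-g_i(z)\bigr)
 \qquad(z\in Z).
\]
Since $p$ is both open and closed, the fibrewise maximum of a continuous function on $L$ is continuous on $M$. Thus
\[
 (m,w)\longmapsto\max_{x\in p^{-1}(m)}\ \min_{i<n}\ \varepsilon_i(f_i(x)-w_i)
\]
is continuous in $m\in M$, and it is $1$-Lipschitz in $w\in\mathbb R^n$ for the maximum norm. It follows that $\varphi^g_\varepsilon\in C(Z)$ and that
\[
 \mathcal G_\varepsilon=\{g\in\mathcal G:\varphi_\varepsilon^g\text{ has no zero}\}
\]
is open in $\mathcal G$.

This set is also dense. Given $g$, we may approximate $\varphi^g_\varepsilon$ uniformly, as closely as we wish, by a locally constant function $\psi$ without zeros, because $Z$ is zero-dimensional. Put
\[
 g_i'=g_i+\varepsilon_i(\varphi_\varepsilon^g-\psi)\quad(i<n),
 \qquad g_i'=g_i\quad(i\ge n).
\]
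Then $g'$ is close to $g$ and $\varphi_\varepsilon^{g'}=\psi$. By the Baire theorem we can fix $g$ belonging to every $\mathcal G_\varepsilon$. From now on we omit the superscript.

Put $h_n=f_n\gamma-g_n\rho\in C(E)$. As $E$ is extremally disconnected, the closure of $\{h_n>0\}$ is clopen. Let $v_n$ be the corresponding element of $\RO(L)$. For $\xi\in E$ we have
\begin{equation}\label{eq:cut}
 h_n(\xi)>0\ \Longrightarrow\ v_n\in\xi\ \Longrightarrow\ h_n(\xi)\ge0 .
\end{equation}
Since $\|g_n\|<1$, the function $h_n$ is positive on $\gamma^{-1}(C_n)$ and negative on $\gamma^{-1}(L\setminus W_n)$. By \eqref{eq:canonical}, $C_n$ misses $\cl(-v_n)=L\setminus v_n$, and $\cl v_n\subseteq W_n$. Hence $C_n\subseteq v_n\subseteq W_n$.

Fix $\varepsilon\in\{-1,1\}^n$ and put $c_\varepsilon=\bigwedge_{i<n}\varepsilon_iv_i$, where $(-1)v=-v$. The set $\{\varphi_\varepsilon>0\}$ is clopen in $Z$; let $a_\varepsilon$ be the corresponding element of $B$. We show that $a_\varepsilon$ is the cover of $c_\varepsilon$ in $B$.

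Suppose that $c_\varepsilon\in\xi$. By \eqref{eq:cut}, $\varepsilon_ih_i(\xi)\ge0$ for all $i<n$. The point $\gamma(\xi)$ lies over $\theta\rho(\xi)$, so $\varphi_\varepsilon(\rho(\xi))\ge0$. This value is not zero, whence $a_\varepsilon\in\xi$. Thus $c_\varepsilon\le a_\varepsilon$.

It remains to show that every $b\in B$ with $0<b\le a_\varepsilon$ meets $c_\varepsilon$. Choose $z\in Z$ containing $b$, and a point $x\in p^{-1}(\theta(z))$ at which the positive maximum $\varphi_\varepsilon(z)$ is attained. By continuity there are a regular open neighbourhood $O$ of $x$ and an element $b'\in z$ below $b$ such that
\[
 \varepsilon_i\bigl(f_i(x')-g_i(z')\bigr)>0
 \qquad\text{whenever } i<n,\ x'\in\cl O,\ b'\in z'\in Z.
\]
Regarding $b'$ as a subset of $M$, we have $x\in p^{-1}(\cl b')=\cl p^{-1}(b')$. So $O\wedge b'>0$ in $\RO(L)$. Let $\xi\in E$ contain $O\wedge b'$. Then $\gamma(\xi)\in\cl O$ and $b'\in\rho(\xi)$, so $\varepsilon_ih_i(\xi)>0$ for all $i<n$. By \eqref{eq:cut}, $c_\varepsilon\in\xi$. Hence $b\wedge c_\varepsilon>0$, as required.

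Every element of $\langle B\cup\{v_n:n<\omega\}\rangle$ has the form $\bigvee_\varepsilon(b_\varepsilon\wedge c_\varepsilon)$, where $\varepsilon$ ranges over some $\{-1,1\}^n$ and $b_\varepsilon\in B$. Its cover in $B$ is $\bigvee_\varepsilon(b_\varepsilon\wedge a_\varepsilon)$.
\end{proof}

By a theorem of Shapiro (see \cite[Chapter~5]{HS}), the regular open algebra of a Dugundji compactum has a dense projective subalgebra. We need one which is a base. Dually, the compactum must be an irreducible image of a zero-dimensional Dugundji compactum, and not only co-absolute with one.

\begin{proposition}\label{prop:boolean-base}
Every Dugundji compactum has a projective Boolean base.
\end{proposition}

\begin{proof}
Embed $K$ in $[0,1]^\kappa$ and apply Lemma~\ref{lem:admissible}. For $\alpha\le\kappa$, let $D_\alpha$ be the least admissible set containing all ordinals below $\alpha$, and put $K_\alpha=K_{D_\alpha}$. The chain $(D_\alpha)$ is continuous, each $D_{\alpha+1}\setminus D_\alpha$ is countable, and all projections between the spaces $K_\alpha$ are open. We regard the algebras $\RO(K_\alpha)$ as an increasing chain of subalgebras of $\RO(K)$.

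We construct Boolean bases $A_\alpha$ of $K_\alpha$. The space $K_0$ is a point, and $A_0=\{0,1\}$. At a limit stage take the union, which is a base because basic open sets involve finitely many coordinates. Given $A_\alpha$, apply Lemma~\ref{lem:cuts} to the map $K_{\alpha+1}\to K_\alpha$ and to the countably many pairs
\[
 \{x_t\le q\}\subseteq\{x_t<q'\},\qquad\{x_t\ge q'\}\subseteq\{x_t>q\},
\]
where $t\in D_{\alpha+1}\setminus D_\alpha$ and $q<q'$ are rational. (If there are no such $t$, nothing is added.) Let $A_{\alpha+1}$ be the resulting algebra. It contains a subbase of $K_{\alpha+1}$ and is closed under finite intersections, so it is a base. It is countably generated over $A_\alpha$, and $A_\alpha\rc A_{\alpha+1}$. By Theorem~\ref{thm:koppelberg}, $A_\kappa$ is projective.
\end{proof}

Joins in a Boolean base need not be unions, so algebraic coherence does not by itself give topological coherence; see Remark~\ref{rem:algebraic}. We obtain the latter by enlarging the finite supports.

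\begin{proposition}\label{prop:map}
Let $A$ be a projective Boolean base of a Dugundji compactum $K$. Then $A^+$ carries a topologically coherent finite-separation map $s$ such that $s(a\wedge b)\subseteq\langle s(a)\cup s(b)\rangle$ whenever $a\wedge b>0$.
\end{proposition}

\begin{proof}
Embed $K$ in a cube, and use the notation of Lemmas~\ref{lem:admissible} and~\ref{lem:supports}. For $i<\lambda$, choose a countable admissible set $S_i$ such that $e_i$ is $S_i$-open. The topology of $S_i$-open sets has a countable base consisting of $\sigma$-compact sets. Hence there is a countable $J_i\subseteq\lambda$ such that every $S_i$-open set is a union of members of $A(J_i)$.

We choose finite closed sets $\nu(i)\subseteq\lambda$, with $i\in\nu(i)$, which have the following property.
\begin{itemize}
\item[$(*)$] Suppose that $H\subseteq\lambda$ and $\nu(j)\subseteq H$ for all $j\in H$. If $i\in H$, then every finite subset of $J_i$ is contained in $\nu(j)$ for some $j\in H$.
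\end{itemize}
If $\lambda$ is finite, take $\nu(i)=\lambda$. Otherwise partition $\lambda$ into countably infinite pieces. For a piece $\{i_0,i_1,\dots\}$, choose a sequence $j_0,j_1,\dots$ in $\lambda$ whose range contains $\bigcup_kJ_{i_k}$, and let $\nu(i_n)$ be the least closed set containing $i_0,\dots,i_{n+1},j_0,\dots,j_n$. A set $H$ as in $(*)$ contains every piece that it meets, and $(*)$ follows.

For $a\in A^+$ define
\[
 F^*(a)=\bigcup_{i\in F(a)}\nu(i),\qquad s(a)=A(F^*(a))^+ .
\]
If $a,b\in A^+$ are disjoint, Lemma~\ref{lem:supports}(1) gives $c\in A(F(a)\cap F(b))$ with $a\le c\le-b$. Then $c$ and $-c$ lie in $s(a)\cap s(b)$ and separate $a$ and $b$. If $a\wedge b>0$, then $F^*(a\wedge b)\subseteq F^*(a)\cup F^*(b)$, whence $s(a\wedge b)\subseteq\langle s(a)\cup s(b)\rangle$.

Let $P\subseteq A^+$ be $s$-closed, and put $H=\bigcup_{a\in P}F(a)$. For $j\in H$ we have
\begin{equation}\label{eq:nu}
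 A(\nu(j))^+\subseteq P .
\end{equation}
In particular, if $k\in\nu(j)$, then $e_k\in P$ and so $k\in F(e_k)\subseteq H$. Thus $(*)$ applies to $H$. Together with \eqref{eq:nu}, it gives $A(J_i)^+\subseteq P$ for all $i\in H$. Therefore all $S_i$-open sets, for $i\in H$, belong to $\tau(P)$. So do all $S$-open sets, where $S=\bigcup_{i\in H}S_i$.

The set $S$ is admissible, so the $S$-open members of $\RO(K)$ form a subalgebra. It contains $e_i$ for every $i\in H$. Consequently $A(H)\subseteq\tau(P)$. If $U\in P^\wedge$, then $F(U)\subseteq H$, hence $F^*(U)\subseteq H$, and finally $s(U)\subseteq A(H)\subseteq\tau(P)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Propositions~\ref{prop:boolean-base} and~\ref{prop:map} give (1)$\Rightarrow$(3); the members of the base are cozero sets by Lemma~\ref{lem:admissible}. The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is Proposition~\ref{prop:sufficient}.
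\end{proof}

In particular, \cite[Question~1]{BK2} has a positive answer for Dugundji compacta. Up to weight $\omega_1$ this settles the question.

\begin{corollary}\label{cor:small}
A compactum of weight at most $\omega_1$ is openly generated if and only if it has a base of cozero sets carrying a finite-separation map.
\end{corollary}

\begin{proof}
Openly generated compacta of weight at most $\omega_1$ are Dugundji by a theorem of Shchepin (see \cite{Shchepin81}), so Theorem~A applies. The converse holds in every weight and for arbitrary bases of cozero sets \cite[Section~2]{BK2}.
\end{proof}

\section{Projective Boolean algebras}\label{sec:boolean}

In a clopen algebra joins are unions, and coherence can again be expressed in finite terms.

\begin{proof}[Proof of Theorem B]
Each of (3) and (4) implies (2). Assume (2), and regard $X$ as a base of clopen subsets of $K=\Ult(A)$. Let $P\subseteq X$ be $s$-closed and let $U\in P$. Every point outside $U$ lies in a member of $X$ disjoint from $U$, so finite separation gives
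\[
 K\setminus U=\bigcup\{d\in s(U):d\cap U=\emptyset\}\in\tau(P).
\]
Hence $\langle P\rangle\subseteq\tau(P)$. Induction on the number of factors shows that $s(V)\subseteq\langle P\rangle$ for all $V\in P^\wedge$. Thus $s$ is topologically coherent, and (1) follows from Theorem~A.

Now assume (1), and use the notation of Lemma~\ref{lem:supports}. For finite closed sets $F$ and $G$, the atoms of $A(F\cup G)$ are the non-zero meets of an atom of $A(F)$ with an atom of $A(G)$. Together with that lemma, this shows that $s(a)=A(F(a))^+$ satisfies (3).

It also shows that the set $X$ of all atoms of the algebras $A(F)$, for finite closed $F$, is a decomposition base closed under non-zero meets. Each $x\in X$ is an atom of $A(F(x))$. Define
\[
 s(x)=\bigcup_{i\in F(x)}\At A(F_i).
\]
Then $s(x\wedge y)\subseteq s(x)\cup s(y)$ whenever $x\wedge y>0$. Let $x,y\in X$ be disjoint. By Lemma~\ref{lem:supports}(1), they lie below different atoms of $A(F(x)\cap F(y))$. So for some $i\in F(x)\cap F(y)$, one of them lies below $e_i$ and the other below $-e_i$. Since $F_i\subseteq F(x)\cap F(y)$, they lie below different atoms of $A(F_i)$. These atoms belong to $s(x)\cap s(y)$, which proves (4).
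\end{proof}

\section{The failure of finite coherence in dimension one}\label{sec:example}

We construct the space of Theorem~C over the Cantor set $C=2^\omega$. Stage $\alpha$ adds an interval over one point $r_\alpha\in C$ and finitely many sheets over every other point. At a limit stage, some of these sheets move along intervals added at cofinally many earlier stages. Finitely many basic sets will be unable to account for all these movements.

Choose distinct points $r_\alpha\in C$, for $\alpha<\omega_1$, such that $\{r_{\delta+n}:n<\omega\}$ is dense for every $\delta<\omega_1$. Let $C_{\alpha,n}$ be the clopen set of points which first differ from $r_\alpha$ at coordinate $n$. For each non-zero limit $\alpha$, choose ordinals $\beta(\alpha,n)$ increasing to $\alpha$ such that
\[
 r_{\beta(\alpha,n)}\in C_{\alpha,n}\qquad(n<\omega).
\]
Let $\Lambda$ be the one-point compactification, by a point $\infty$, of the discrete set of pairs $(n,k)$ with $n<\omega$ and $k\in\{0,\dots,n\}\cup\{*\}$. Let $K$ consist of the points
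\[
 \bigl(r,(\ell_\alpha,t_\alpha)_{\alpha<\omega_1}\bigr)\in C\times(\Lambda\times[0,1])^{\omega_1}
\]
which satisfy, for every $\alpha<\omega_1$, one of the following conditions:
\begin{enumerate}
\item[(K1)] $r=r_\alpha$ and $\ell_\alpha=\infty$;
\item[(K2)] $r\in C_{\alpha,n}$, $\ell_\alpha=(n,k)$ and $t_\alpha=k/(n+1)$, for some $k\le n<\omega$;
\item[(K3)] $\alpha$ is a non-zero limit, $r\in C_{\alpha,n}$, $\ell_\alpha=(n,*)$ and $t_\alpha=t_{\beta(\alpha,n)}$, for some $n<\omega$.
\end{enumerate}
Define $K_\alpha\subseteq C\times(\Lambda\times[0,1])^\alpha$ by the same requirements for indices below $\alpha$, and let $\pi_\alpha\colon K\to K_\alpha$ be the projection. Sets saturated for $\pi_\alpha$ are called \emph{$\alpha$-saturated}.

\begin{lemma}\label{lem:space}
The space $K$ is a one-dimensional Dugundji compactum of weight at most $\omega_1$, and each $\pi_\alpha$ is an open surjection. The closure of every open subset of $K$ is $\delta$-saturated for some $\delta<\omega_1$.
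\end{lemma}

\begin{proof}
The requirement at $\alpha$ defines a closed set, because $C_{\alpha,n}$ converges to $r_\alpha$. Thus the $K_\alpha$ form a continuous inverse system of compacta with limit $K$. Each map $K_{\alpha+1}\to K_\alpha$ is onto and has a metrisable kernel.

We check that this map is open. A non-empty clopen set $\{\ell_\alpha=(n,k)\}$ is mapped homeomorphically onto the clopen set $\{r\in C_{\alpha,n}\}$. A neighbourhood of a point $(y,\infty,t)\in K_{\alpha+1}$ contains all points $(y',\ell,t')\in K_{\alpha+1}$ such that $y'$ is near $y$, $|t'-t|<\eta$, and $\ell$ is $\infty$ or has large first entry. If $y'$ is sufficiently near $y$, its $C$-coordinate either equals $r_\alpha$ or lies in $C_{\alpha,n}$ with $n$ large. It then has a lift in the neighbourhood, by (K1) or by (K2) with $k/(n+1)$ close to $t$. This proves openness. Hence $K$ is Dugundji by Theorem~\ref{thm:haydon}, and all the $\pi_\alpha$ are open surjections. The last assertion follows from the countable chain condition, as in Lemma~\ref{lem:admissible}.

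Consider a non-empty subset of $K$ obtained by fixing $r$ and all the $\ell_\alpha$. If $r$ is none of the points $r_\beta$, then all the $t_\alpha$ are determined recursively. If $r=r_\beta$, then $t_\beta$ is arbitrary, and each other $t_\alpha$ is either constant or equal to $t_\beta$. Since $C\times\Lambda^{\omega_1}$ is zero-dimensional, the components of $K$ are points and arcs, and arcs do occur. The covering dimension of a compactum is the supremum of the dimensions of its components, so $\dim K=1$.
\end{proof}

\begin{proposition}\label{prop:no-base}
Let $X$ be a base of $K$ closed under non-empty intersections, and let $s$ be a finite-separation map on $X$. There is no map $f\colon X\to[X]^{<\omega}$ such that
\begin{equation}\label{eq:finite-coherence}
 s(U\cap V)\subseteq\Lat\bigl(f(U)\cup f(V)\bigr)
\end{equation}
for all $U,V\in X$ with $U\cap V\neq\emptyset$.
\end{proposition}

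\begin{proof}
Suppose that $f$ exists. For each $\delta<\omega_1$, the topology of $\delta$-saturated open sets has a countable base of $\sigma$-compact sets. Using this and Lemma~\ref{lem:space}, we can close off in $\omega$ steps to obtain a non-zero limit ordinal $\alpha<\omega_1$ and a countable $P\subseteq X$ such that:
\begin{enumerate}
\item[(P1)] $P^\wedge=P$, and $s(H)\cup f(H)\subseteq P$ for all $H\in P$;
\item[(P2)] every $\alpha$-saturated open set is a union of members of $P$;
\item[(P3)] for every $H\in P$, the set $\cl H$ is $\delta$-saturated for some $\delta<\alpha$.
\end{enumerate}
Write $[S]=\pi_\alpha^{-1}\pi_\alpha(S)$. Since $\pi_\alpha$ is open and closed, $[S]$ is open when $S$ is, and $\cl[S]=[\cl S]$.

\smallskip
\noindent\emph{Claim.} If $O$ is a non-empty finite union of members of $X$, then $K\setminus\cl[O]$ is a finite union of members of $P$, and $\cl[O]$ is $\delta$-saturated for some $\delta<\alpha$.

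\smallskip
For $U\in X$ we have
\[
 K\setminus\cl[U]=\bigcup\{d\in s(U)\cap P:d\cap U=\emptyset\}.
\]
Indeed, if $d\in P$ misses $U$, then the saturated set $\cl d$ misses $U$ and hence $[U]$, so $d$ misses $\cl[U]$. Conversely, by (P2) the left side is a union of sets $H\in P$ disjoint from $U$. Each such $H$ lies in a member of $s(U)\cap s(H)$ disjoint from $U$, and $s(H)\subseteq P$. Taking finite intersections and using (P1), we obtain the first assertion. By (P3), the closure of $K\setminus\cl[O]$ is $\delta$-saturated for some $\delta<\alpha$. The set $K\setminus\cl[O]$ is regular open, so it is itself $\delta$-saturated. The claim follows.

\smallskip
Cover the compact set $\{t_\alpha=0\}$ by finitely many sets $V_1,\dots,V_m\in X$ contained in $\{t_\alpha<1/2\}$. By the claim there is one $\delta<\alpha$ such that
\begin{equation}\label{eq:delta}
 \cl[G]\text{ is $\delta$-saturated for all }G\in\bigcup_{i=1}^m\bigl(\{V_i\}\cup f(V_i)\bigr)^\wedge .
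\end{equation}
Choose $n$ with $\beta=\beta(\alpha,n)\ge\delta$, and let $L$ be the clopen set $\{\ell_\alpha=(n,*)\}$. As $r_\beta\in C_{\alpha,n}$, there is an arc $J\subseteq L$ on which $r=r_\beta$, the common value $t_\alpha=t_\beta$ runs through $[0,1]$, and all other coordinates are constant: use (K2) with $k=0$ at every index other than $\alpha$ and $\beta$. The map $\pi_\delta$ is constant on $J$.

The set $O=L\cap(V_1\cup\dots\cup V_m)$ is a finite union of members of $X$, because $L$ is compact and open. It contains the endpoint of $J$ with $t_\beta=0$. Since $t_\alpha=t_\beta$ on $L$ and $\beta<\alpha$, we have $\cl[O]\subseteq\{t_\beta\le1/2\}$. So the other endpoint lies outside $\cl[O]$. By connectedness, some $y\in J\cap\cl[O]$ lies in the closure of $J\setminus\cl[O]$. The claim then gives $H\in P$ such that
\[
 H\cap O=\emptyset,\qquad y\in\cl(J\cap H).
\]

Choose $x\in\cl O$ with $\pi_\alpha(x)=\pi_\alpha(y)$. Then $x\in L\cap\cl V$ for some $V\in\{V_1,\dots,V_m\}$. With empty intersections understood as $K$, put
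\[
 c=\bigcap\{W\in f(V):x\in W\},\qquad
 h=\bigcap\{W\in f(H):x\in W\},\qquad G=c\cap V.
\]
We have $x\in\cl G$, so $G\neq\emptyset$ and $y\in\cl[G]$. By \eqref{eq:delta}, the whole arc $J$ lies in $\cl[G]$. Since $H$ is open, it follows that $J\cap H\subseteq\cl(H\cap[G])$, and therefore
\begin{equation}\label{eq:y}
 y\in\cl(H\cap[G]).
\end{equation}

Next we show that $h\cap H\cap G=\emptyset$. This is clear if $V\cap H=\emptyset$. Otherwise, note that the neighbourhood $L$ of $x$ misses $V\cap H$, because $H\cap O=\emptyset$. Separating $V\cap H$ from a member of $X$ which contains $x$ and lies in $L$, we get $d\in s(V\cap H)$ with $x\in d$ and $d\cap V\cap H=\emptyset$. By \eqref{eq:finite-coherence}, $d$ contains $c\cap h$. Hence $h\cap H\cap G=\emptyset$ in this case too.

By (P1), $h\in P\cup\{K\}$ and $h\cap H\in P\cup\{\emptyset\}$. The open set $G$ misses $\cl(h\cap H)$, which is $\alpha$-saturated by (P3). So $[G]$ also misses this set, and in particular it misses $H\cap\cl h$. Finally, $\inter\cl h$ is $\alpha$-saturated and contains $x$, so it contains $y$. It is thus a neighbourhood of $y$ disjoint from $H\cap[G]$, contrary to \eqref{eq:y}.
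\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Lemma~\ref{lem:space} and Proposition~\ref{prop:no-base} with $f=s$. A metrisable compactum has a countable Boolean base, whose positive cone carries a coherent finite-separation map by \cite[Theorem~C]{KKT}. Hence $K$ has weight exactly $\omega_1$, and no smaller weight is possible. Dimension zero is excluded by Theorem~B.
\end{proof}

\section{The hypotheses and further directions}\label{sec:further}

Two examples show that the other requirements in Theorem~A are needed.

\begin{remark}[Cozero sets]\label{rem:cozero}
Let $K$ be obtained from $2^{\omega_1}\times\{0,1\}$ by identifying the zero vectors of the two copies. The quotient map is irreducible, and identifies $\Clop(2^{\omega_1}\times\{0,1\})$ with a Boolean base of $K$. For finite $F\subseteq\omega_1$, let $A_F$ correspond to the sets depending only on $F$ and on the last coordinate. Each member of $A_F$ is a union of atoms of $A_F$ and, possibly, of the image $N_F$ of $\{y:y|_F=0\}\times\{0,1\}$. Moreover $N_{F\cup G}=N_F\cap N_G$. So $s(a)=A_F^+$, with $F$ least such that $a\in A_F$, is a lattice-coherent finite-separation map. However, one copy of $2^{\omega_1}$ with the common point removed is regular open and is not a cozero set. By Lemma~\ref{lem:admissible}, $K$ is not Dugundji.
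\end{remark}

\begin{remark}[Algebraic coherence]\label{rem:algebraic}
Topological coherence cannot be omitted from Theorem~A(3). Put $Y=2^{\omega_2}$ and $Z=(\omega+1)\times Y\times Y$, and let $q\colon Z\to K$ identify $(\omega,x,y)$ with $(\omega,y,x)$. The map $q$ is irreducible, so the sets $K\setminus q(S)$, for clopen $S\subseteq Z$, form a Boolean base isomorphic to the projective algebra $\Clop(Z)$. They are cozero sets, because $q^{-1}q(S)$ is a closed $G_\delta$. By Theorem~B, this base carries a finite-separation map with $s(a\wedge b)\subseteq\langle s(a)\cup s(b)\rangle$. Yet $K$ is not Dugundji: it retracts onto the symmetric square of $Y$, which is not Dugundji by a theorem of Shchepin (see \cite{Shchepin76,HS}).
\end{remark}

Problem~6.4 of \cite{KKT} asks whether a coherent base of a projective algebra can always be chosen closed under the cover maps of a prescribed additive relatively complete skeleton. Such a skeleton is a family of relatively complete subalgebras which is closed under unions of chains and under generated unions, and in which every infinite subalgebra is contained in a member of the same cardinality. With lattice coherence the answer is positive, since the base in Theorem~B(3) is all of $A^+$. With the original coherence it is negative.

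\begin{proposition}\label{prop:skeleton}
The free Boolean algebra on $\omega_1$ generators has an additive relatively complete skeleton such that no decomposition base closed under non-zero meets and under its cover maps carries a coherent finite-separation map.
\end{proposition}

\begin{proof}
Regard $2^{\omega_1}$ as a compact vector space over the two-element field. For a linear space $W$ of continuous linear forms, let $A_W$ be generated by the clopen sets $\{h=0\}$, $h\in W$. This subalgebra is dual to a quotient homomorphism, which is open, so $A_W\rc\Clop(2^{\omega_1})$. The algebras $A_W$ form a skeleton, with generated unions corresponding to sums of subspaces.

Suppose that $X$ is a base as in the statement and that $s$ is coherent on $X$. For $h\neq0$ and $i\in\{0,1\}$, the set $\{h=i\}$ is the cover in $A_{\{0,h\}}$ of any member of $X$ below it, so it belongs to $X$. Put $b_\alpha=\{x_\alpha=0\}$. For some $m$ there are infinitely many $\alpha$ such that $s(b_\alpha)$ has at most $m$ members, each depending on at most $m$ coordinates. Take a set $I$ of $n$ such indices, and put
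\[
 b=\bigwedge_{\alpha\in I}b_\alpha,\qquad S=\bigcup_{\alpha\in I}s(b_\alpha).
\]
Coherence gives $s(b)\subseteq S^\wedge$. Let $h$ be a non-zero form involving only coordinates in $I$. Separating $\{h=1\}$ from $b$, we find $c\in S$ with $\{h=1\}\le c<1$. Then $h$ vanishes on the non-empty set $-c$, so it involves only coordinates on which $c$ depends. Each $c$ therefore serves at most $2^m$ forms. Hence $2^n-1\le mn2^m$, which fails for large $n$.
\end{proof}

Topological coherence weakens coherence in two ways: it passes to $s$-closed families, and it admits unions. Proposition~\ref{prop:no-base} shows that the first change is necessary. We do not know whether the second is still needed once the first has been made.

\begin{problem}
Does every Dugundji compactum have a base of cozero sets, closed under non-empty intersections, with a finite-separation map $s$ such that $P^\wedge$ is $s$-closed whenever $P$ is?
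\end{problem}

Our methods also leave open \cite[Question~1]{BK2} for openly generated compacta which are not Dugundji. By Corollary~\ref{cor:small}, a counterexample would have weight at least $\omega_2$.

\end{document}
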